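\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\rd}{\partial}
\newcommand{\alp}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gmm}{\gamma}
\newcommand{\tht}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calA}{\mathcal A}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Well-posedness of $\alpha$-SQG equations in the half-plane\\ below the critical H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $\alpha$-SQG equations, $0<\alpha\le1$, in the half-plane $\{x_1>0\}$, for data which vary like $x_1^\beta$ near the boundary. Jeong--Kim--Yao and Zlato\v{s} proved local well-posedness for $\alpha\le\beta\le1-\alpha$. For data with four conormal derivatives, we prove local well-posedness for every $(\alpha,\beta)\in(0,1]^2$. This includes the SQG equation and the whole supercritical range $\beta<\alpha$. In that range the supercritical part of the datum has to be dominated by the size of the datum itself, and we show that norm inflation occurs without this condition. When $\alpha+\beta>1$ our data are constant on the boundary, which is also shown to be necessary. The proof rests on a smoothing effect produced by the singular shear along the boundary.
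\end{abstract}

\section{Introduction}

\subsection{Generalized SQG equations}

We consider the initial value problem for the inviscid $\alpha$-SQG equations
\begin{equation}\label{eq:SQG}\tag{$\alpha$-SQG}
\rd_t\tht+u\cdot\nabla\tht=0,\qquad u=-\nabla^\perp(-\Delta)^{-1+\frac\alp2}\tht
\end{equation}
in $\bbR^2_+=\{x_1>0\}$, where $0<\alp\le1$ and $\Delta$ is the Dirichlet Laplacian. The case $\alp=1$ is the SQG equation. After rescaling time, and with $\tilde y=(-y_1,y_2)$, the velocity is
\begin{equation}\label{eq:BS}
u=u[\tht]=(\rd_2G\tht,-\rd_1G\tht),\qquad G(x,y)=\frac1\alp\left(\frac1{|x-y|^\alp}-\frac1{|x-\tilde y|^\alp}\right).
\end{equation}
We use the same letter for a kernel and for the integral operator that it defines. If $\tht$ does not vanish on the boundary, then $\rd_1u_2$ grows like $x_1^{-\alp}$, however smooth $\tht$ is. The following results are the closest to ours. Several of the papers write $2\alp$ for our $\alp$.

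\begin{itemize}
\item Weak and patch solutions: Global $L^2$ weak solutions in bounded domains were constructed in \cite{CN1,Ngu}. Local well-posedness and blow-up for patches touching the boundary of the half-plane were obtained for small $\alp$ in \cite{KYZ,KRYZ,GP}.
\item Strong solutions in the plane, or with zero boundary values: The space $C^\alp$ is critical for the scaling. In $\bbR^2$ the equation is locally well-posed in $C^\bt$ for $\alp<\bt<1$ \cite{CJK}, and in a class of $C^\alp$ functions with Lipschitz velocity \cite{JZ}. Jeon and Zlato\v{s} \cite{JZ} ask whether regularity along the level sets allows one to go substantially lower. For SQG, strong solutions which vanish on the boundary were constructed in \cite{CN2,JKM}.
\item Strong solutions with nonzero boundary values: Let $X^\bt$ be the space with norm
\[
\nrm{f}_{C^\bt}+\nrm{x_1^{1-\bt}\rd_1f}_{L^\infty}+\nrm{\rd_2f}_{L^\infty}.
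\]
Jeong, Kim and Yao \cite{JKY} and Zlato\v{s} \cite{Z} independently proved local well-posedness in $X^\bt$ for $\alp\le\bt\le1-\alp$, which requires $\alp\le\frac12$. Zlato\v{s} also proved blow-up in this range, and ill-posedness in $X^\bt$ for all other $\bt$ when $\alp<1$. For smooth compactly supported data with nonzero trace, \cite{JKY} shows that the solution leaves $C^\bt$ at once if $\alp\le\frac12$ and $\bt>1-\alp$, and that there is no $C^\alp$ solution if $\alp>\frac12$.
\end{itemize}

In these works the growth of $\rd_1u_2$ is the obstacle. We show that it also has a stabilizing effect, strong enough to remove the restriction $\bt\ge\alp$ once the data have a few derivatives along the boundary.

\subsection{Main results}

Fix $\alp,\bt\in(0,1]$ and set
\[
\gmm=\max\{0,\alp+\bt-1\},\qquad\sigma=\alp+\gmm .
\]
We use the commuting conormal vector fields $Z_1=x_1\rd_1$, $Z_2=\rd_2$, and the norms
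\[
\nrm{f}_N=\sum_{|I|\le N}\nrm{x_1^{-\sigma/2}Z^If}_{L^2(\bbR^2_+)} .
\]
For $N\ge4$, let $Y_N$ be the space of functions $\tht=\Theta(x_1)+\phi(x)$ which vanish for large $x_1$ and satisfy
\begin{equation}\label{eq:Y}
\nrm{\tht}_{Y_N}:=\nrm{\phi}_N+\nrm{\tht}_{L^\infty}+\sum_{1\le|I|\le2}\nrm{x_1^{-\gmm}Z^I\tht}_{L^\infty}+\sum_{j=1}^{N+1}\nrm{x_1^{-\bt}Z_1^j\Theta}_{L^\infty}<\infty .
\end{equation}
The profile $\Theta$ is a steady state determined by $\tht$. It is zero for compactly supported data, and it is included in order to allow nonzero constant boundary values. If $\alp+\bt>1$, then the elements of $Y_N$ are constant on the boundary. Our condition on the normal derivatives is
\begin{equation}\label{eq:H}\tag{H}
|Z_1\tht|+|Z_1^2\tht|\le A\big(x_1^{\max\{\alp,\bt\}}+|\tht|\,x_1^\bt\big).
\end{equation}
If $\bt\ge\alp$, or if $|\tht|$ is bounded below near the boundary, this only says that the left side is $O(x_1^\bt)$. A function in $Y_4$ which satisfies \eqref{eq:H} belongs to $X^\bt$.

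Throughout, a \emph{solution} is a bounded function on $[0,T]\times\bbR^2_+$ which is supported in a strip $\{x_1\le R\}$, is weakly continuous in time, and satisfies $\rd_t\tht+\nabla\cdot(u\tht)=0$ in distributions in the open half-plane.

\begin{maintheorem}\label{thm:lwp}
Let $\alp,\bt\in(0,1]$, $N\ge4$ and $A\ge1$. Let $\tht_0=\Theta+\phi_0\in Y_N$ be supported in $\{x_1\le A\}$ and satisfy $\nrm{\tht_0}_{Y_4}\le A$ and \eqref{eq:H}. Then there exist $T=T(\alp,\bt,A)>0$ and a solution
\[
\tht=\Theta+\phi\in L^\infty([0,T];Y_N\cap X^\bt)\cap\mathrm{Lip}([0,T];L^\infty)
\]
of \eqref{eq:SQG} with datum $\tht_0$. The norm $\nrm{\tht(t)}_{Y_4}$ and the constant in \eqref{eq:H} for $\tht(t)$ are bounded in terms of $\alp,\bt,A$. Every solution $\tht'$ with $\sup_t\nrm{\tht'(t)-\Theta}_3<\infty$ satisfies
\begin{equation}\label{eq:stab}
\nrm{\tht'(t)-\tht(t)}_0\le C\nrm{\tht'(0)-\tht_0}_0 ,
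\end{equation}
where $C$ depends also on this supremum and on the strip supporting $\tht'$. In particular, $\tht$ is unique in this class.
\end{maintheorem}

\begin{remark}[Examples]
Let $h\in H^4(\bbR)$ and $\Theta\in C_c^\infty([0,\infty))$ with $\Theta(0)\neq0$. The theorem applies to $\tht_0=\Theta(x_1)(1+x_1^\bt h(x_2))$ for all $\alp$ and $\bt$. Thus it covers SQG data with an arbitrarily small H\"older exponent and an unbounded velocity. If $\alp+\bt\le1$, it also applies to $\tht_0=f(x)(1+x_1^\bt\sin(\log x_1)h(x_2))$ for every $f\in C^\infty_c(\overline{\bbR^2_+})$. No sign, monotonicity or analyticity is assumed, and the zero set of $f$ is arbitrary.
\end{remark}

Our second result shows that \eqref{eq:H} is sharp in the supercritical range. Neither factor of the term $|\tht|x_1^\bt$ can be removed, and $x_1^\alp$ cannot be replaced by a lower power.

\begin{maintheorem}\label{thm:infl}
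Let $0<\bt<\alp\le1$ and $N\ge4$. There are times $t_n\to0$ and data $\tht_0^n=\Theta^n+\phi^n_0\in C^\infty(\overline{\bbR^2_+})$, supported in $\{x_1\le2\}$, with
\[
\nrm{\tht^n_0}_{Y_N}\to0,\qquad|Z_1\tht_0^n|+|Z_1^2\tht_0^n|\le C\min\{x_1^\bt,\ x_1+|\tht_0^n|\}
\]
and $C$ independent of $n$, such that no solution with datum $\tht_0^n$ satisfies $\sup_{t\le t_n}\nrm{\tht(t)-\Theta^n}_3\le n$.
\end{maintheorem}

The last result shows that the trace has to be constant when $\alp+\bt>1$.

\begin{maintheorem}\label{thm:rigid}
Let $\alp\in(0,1]$ and $0<\bt\le s\le1$ satisfy $\bt+\min\{\alp,s\}>1$. Suppose that $T>0$ and that a solution $\tht\in L^\infty([0,T];C^\bt(\overline{\bbR^2_+}))$ is uniformly H\"older continuous with exponent $s$ in $x_2$. Then $\tht(0,\cdot)$ is constant on the boundary.
\end{maintheorem}

Here exponent $1$ means Lipschitz. The results compare with \cite{JKY,Z} as follows.
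\begin{itemize}
\item For $\bt<\alp$, well-posedness in $X^\bt$ itself fails \cite{Z}. Theorem \ref{thm:lwp} restores it in a subclass of finite regularity. By Theorem \ref{thm:infl}, no finite number of conormal derivatives would do this without \eqref{eq:H}.
\item Let $\tht_0=\Theta+\phi_0$ with $\Theta\in C_c^\infty([0,\infty))$ and $\phi_0\in C^\infty_c(\overline{\bbR^2_+})$. Theorem \ref{thm:lwp} and Theorem \ref{thm:rigid} with $s=1$ show, for all $\alp,\bt\in(0,1]$, that \emph{a local solution in $L^\infty_tX^\bt$ exists if and only if $\alp+\bt\le1$ or $\tht_0$ is constant on the boundary}.
\item For nonconstant traces, Theorem \ref{thm:rigid} with $s=\bt$ excludes solutions in $C^\bt$ for all $\bt>\max\{\frac12,1-\alp\}$. When $\alp>\frac12$, this lowers the exponent $\alp$ of \cite{JKY} to any exponent above $\frac12$.
\end{itemize}

\begin{remark}
Theorem \ref{thm:lwp} asks for more derivatives than \cite{JKY,Z}, so it does not contain their theorems in the range $\alp\le\bt\le1-\alp$. Outside that range we do not prove uniqueness among all $X^\bt$ solutions, nor a continuation criterion in terms of $\nrm{\rd_2\tht}_{L^\infty}$ alone.
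\end{remark}

Let us describe the mechanism. The equation for a perturbation $w$ contains the term $\rd_1\tht\,\rd_2Gw$. At distance $r$ from the boundary and at frequency $1/r$, it can amplify $w$ at the rate $|\tht|r^{\bt-\alp}$. This is a loss of $\alp-\bt$ derivatives. At the same place, the shear $\rd_1u_2$ has size $|\tht|r^{-\alp}$, and at that rate it carries $w$ to high normal frequencies, where $\rd_2G$ is weak. The ratio of the two rates is $r^\bt$, regardless of the size of $\tht$.

This is the Orr mechanism \cite{Orr}. We quantify it with a transported vector field, as in work on inviscid damping such as \cite{WZZ}, and treat the bad term as a smooth perturbation in the sense of Kato \cite{Kato}. Conormal spaces are standard in boundary layer theory; see \cite{MR}. For Theorem \ref{thm:infl} we smooth out an unstable piecewise constant profile, an approach used for vortices in \cite{CFMS}.

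\subsection{Outline of the paper}

Section \ref{sec:vel} contains the estimates on the velocity. In Section \ref{sec:lwp} we deduce Theorem \ref{thm:lwp} from a linear estimate, Proposition \ref{prop:lin}. Theorems \ref{thm:infl} and \ref{thm:rigid} are proved in Section \ref{sec:ill}, and the linear estimate in Section \ref{sec:lin}.

\section{Estimates on the velocity}\label{sec:vel}

Constants may always depend on $\alp$ and $\bt$. We shall often use that
\begin{equation}\label{eq:exp}
\gmm\le\bt\le1-\alp+\gmm,\qquad\sigma\le1+\bt,\qquad\sigma-2\alp=2\gmm-\sigma=\gmm-\alp>-1 .
\end{equation}

\subsection{Key lemma}

Let $\bar\Theta$ be the odd extension of a profile $\Theta(x_1)$. Integrating \eqref{eq:BS} in $y_2$ gives $u[\Theta]=(0,U_\Theta)$, where
\begin{equation}\label{eq:shear}
U_\Theta=-g_0*\bar\Theta',\qquad g_0(z)=-\frac{C_\alp}2\int_1^{|z|}\tau^{-\alp}\ud\tau,\qquad C_\alp=2\int_\bbR\frac{\mathrm dz}{(1+z^2)^{1+\alp/2}} .
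\end{equation}
The leading term $C_\alp\tht x_1^{-\alp}$ of $\rd_1u_2$ was identified in \cite{JKY}. We need a scale invariant bound on the remainder.

\begin{lemma}\label{lem:key}
Let $f$ be bounded and vanish for large $x_1$. Given $x^0\in\rd\bbR^2_+$, $r>0$ and $f_0\in\bbR$, put $F(y)=f(x^0+ry)-f_0$. Let $k\ge0$ be an integer, $s>k$, and $Q=[\frac12,3]\times[-1,1]$. If $|F(y)|\le B(1+|y|)$ on $\bbR^2_+$ and $\nrm{F}_{C^s(Q)}\le B$, then for some constant $c$,
\[
r^{\alp-1}u_2[f](x^0+rze_1)=c-2f_0g_0(z)+e(z),\qquad\nrm{e}_{C^k([1,2])}\le C_{k,s}B .
\]
\end{lemma}

\begin{proof}
By scaling and translation, let $r=1$ and $x^0=0$. Take a cutoff $\zeta$ supported in $Q$ and equal to $1$ near $[1,2]\times\{0\}$. For large $\ell$,
\[
f=f_0\one_{y_1<\ell}+\zeta F+(1-\zeta)F\one_{y_1<\ell}.
\]
By \eqref{eq:shear}, the first term contributes $-2f_0g_0(z)$ plus a function whose derivatives tend to zero as $\ell\to\infty$. The second contributes $O(B)$ in $C^k$ by Schauder estimates, since $\rd_1G$ has order $\alp-1\le0$.

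For the third term, we claim that $|\rd_{x_1}^jG(ze_1,y)|\lesssim(1+|y|)^{-3-\alp}$ on the support of $1-\zeta$ for all $j\ge2$. This is clear for $j\ge3$. For $j=2$ it follows from the mean value theorem, because $G$ is odd in $x_1$. Hence the derivatives of positive order of the third contribution are $O(B)$, uniformly in $\ell$.
\end{proof}

Applying the lemma with $f=\Theta$, $f_0=\Theta(r)$ and $k=N$, we see that a profile as in \eqref{eq:Y} satisfies
\begin{equation}\label{eq:UTheta}
|Z_1^jU_\Theta|\lesssim\min\{x_1^{1-\alp},1\},\qquad1\le j\le N .
\end{equation}
For large $x_1$ this is immediate from \eqref{eq:shear}.

\subsection{Velocity $L^2$ estimates}

For $\eps\in[0,1]$, let $G_\eps$ be obtained from $G$ by adding $\eps^2$ to $|x-y|^2$ and to $|x-\tilde y|^2$. Then
\[
G_\eps(x,y)=2x_1y_1\int_0^1\big(|x-y|^2+\eps^2+4\tau x_1y_1\big)^{-1-\alp/2}\ud\tau .
\]
With $E=x_1\rd_{x_1}+y_1\rd_{y_1}$, this formula gives
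\begin{equation}\label{eq:G}
|E^jG_\eps|\lesssim_j G\lesssim\frac{x_1y_1}{|x-y|^\alp|x-\tilde y|^2},\qquad|\rd_{x_2}G_\eps|\lesssim\frac{G}{|x-y|+\eps},\qquad|\rd_{x_1}G|\lesssim\frac G{x_1}+\frac G{|x-y|}.
\end{equation}
In particular, if $m_-\le m_+$ are the numbers $x_1,y_1$ in increasing order, then
\begin{equation}\label{eq:Gint}
\int_\bbR G\ud y_2\lesssim m_-m_+^{-\alp}\,\ell(x_1,y_1),\qquad\ell=1+\log\frac{m_+}{m_+-m_-}.
\end{equation}
We regularize only the normal velocity. Put $P_\eps=x_1^{-1}G_\eps$ and
\[
V[f]=(V_1[f],V_2[f])=\big(Z_2P_\eps f,\,-(1+Z_1)P_0f\big).
\]
Then $V_2=u_2$ for all $\eps$, and $V\cdot Z=u\cdot\nabla$ for $\eps=0$. Let $\nrm{f}_*=\sup_{x_1>0}\nrm{f(x_1,\cdot)}_{L^2(\bbR)}$. The Sobolev inequality in $x_2$ and \eqref{eq:exp} give
\begin{equation}\label{eq:prod}
\nrm{fg}_0\lesssim\nrm{f}_*\nrm{g}_1,\qquad\nrm{\one_{x_1\le R}\,x_1^\gmm f}_0\lesssim_R\nrm{f}_* .
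\end{equation}

\begin{lemma}\label{lem:L2}
Let $f$ be supported in $\{x_1\le R\}$. With constants depending on $R$ and $I$ but not on $\eps$,
\begin{gather}
\nrm{Z^IV[f]}_*\lesssim\nrm{f}_{|I|+1},\qquad\nrm{Z^IV[f]-V[Z^If]}_*\lesssim\nrm{f}_{|I|},\qquad\nrm{Z^IV[f]}_{L^\infty}\lesssim\nrm{f}_{|I|+2},\label{eq:V1}\\
\nrm{V_1[f]}_*\lesssim\min\{\nrm{\rd_2f}_0,\eps^{-1}\nrm{f}_0\},\qquad\nrm{\one_{x_1\le R}\,x_1^\gmm V_2[f]}_0\lesssim\nrm{f}_0 .\label{eq:V2}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $|K|\lesssim G$. By Young's inequality in $x_2$, \eqref{eq:Gint} and \eqref{eq:exp},
\begin{equation}\label{eq:basic}
\nrm{x_1^{-1}Kf}_*\lesssim\sup_{x_1}\Big(\int_0^Ry_1^{\sigma-2\alp}\ell^2\ud y_1\Big)^{1/2}\nrm{f}_0\lesssim\nrm{f}_0 .
\end{equation}
The operators $K=E^jG_\eps$ commute with $Z_2$. The substitution $y_1=x_1z$ shows that
\[
Z_1(x_1^{-1}Kf)=x_1^{-1}KZ_1f+x_1^{-1}(EK)f .
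\]
So $Z^IP_\eps f-P_\eps Z^If$ is a combination of terms $x_1^{-1}(E^jG_\eps)Z^Jf$ with $|J|<|I|$. Together with \eqref{eq:G}, \eqref{eq:basic} and the Sobolev inequality in $x_2$, this proves all the bounds except the last.

For the last one, let $x_1\in[r,2r]$ and split $f$ according to whether $y_1\in[r/2,4r]$. Outside this interval $|\rd_{x_1}G|\lesssim G/x_1$, so \eqref{eq:basic} and \eqref{eq:prod} apply. Inside it the weights at $x_1$ and $y_1$ are comparable, and $\rd_1G$ is bounded on the unweighted $L^2$ space of a strip. Indeed, it is a Riesz transform of the odd extension if $\alp=1$, while $\int|\rd_{x_1}G|\ud y_2\lesssim|x_1-y_1|^{-\alp}$ is locally integrable if $\alp<1$. It remains to sum the squares over dyadic $r$.
\end{proof}

The norms $\nrm{\cdot}_N$ are Sobolev norms with an exponential weight in the variables $(\log x_1,x_2)$. Hence \eqref{eq:prod}, \eqref{eq:V1} and interpolation give
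\begin{equation}\label{eq:quad}
\nrm{V[f]\cdot Zf}_0\lesssim\nrm{f}_1\nrm{f}_2\lesssim\nrm{f}_0\nrm{f}_3 .
\end{equation}

The next lemma records that $\rd_2G_\eps$ is weak at frequencies close to the normal direction. We extend functions by zero to $\bbR^2$ and let $q_r$ be the Fourier multiplier with symbol
\[
q_r(\xi)=\frac{|\xi_2|}{r^{-1}+|\xi|}.
\]
Fix cutoffs $\chi\in C_c^\infty((\frac12,2))$ and $\tilde\chi\in C_c^\infty((\frac18,8))$ with values in $[0,1]$, such that $\tilde\chi=1$ on $[\frac14,4]$ and $\sum_{r\in2^{\mathbb Z}}\chi(z/r)=1$ for $z>0$. We write $\chi_r=\chi(\cdot/r)$ and $\tilde\chi_r=\tilde\chi(\cdot/r)$.

\begin{lemma}\label{lem:block}
Let $f$ and $g$ be supported in $\{r'/2\le x_1\le2r'\}$ and $\{r/2\le x_1\le2r\}$, respectively. With $r_-=\min\{r,r'\}$ and $r_+=\max\{r,r'\}$,
\[
|\langle\rd_2G_\eps f,g\rangle|\lesssim r_-r_+^{-\alp}\min\Big\{\nrm{q_{r'}^{1/2}f}_{L^2}\nrm{q_r^{1/2}g}_{L^2},\ (r_-/r_+)^{1/2}\nrm{f}_{L^2}\nrm{g}_{L^2}\Big\}.
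\]
\end{lemma}

\begin{proof}
We have $G_\eps=c\int_0^\infty\tau^{-\alp/2}e^{-\eps^2/4\tau}e^{\tau\Delta}\ud\tau$. Put $\tau_0=r_+^2$ if $r_+<128r_-$, and $\tau_0=0$ otherwise. The part $\tau<\tau_0$ acts on odd extensions by a multiplier bounded by
\[
C\min\{r_+,|\xi|^{-1}\}^{2-\alp}\lesssim r_+^{1-\alp}(r_+^{-1}+|\xi|)^{-1}.
\]
It is present only if $r\sim r'$, so it satisfies both bounds.

At tangential frequency $k$, the kernel of $e^{\tau\Delta}$ is
\[
e^{-\tau k^2}(4\pi\tau)^{-1/2}e^{-(x_1-y_1)^2/4\tau}\big(1-e^{-x_1y_1/\tau}\big).
\]
Multiply it by $\tilde\chi_r(x_1)\tilde\chi_{r'}(y_1)$ and apply $(r\rd_{x_1})^i(r'\rd_{y_1})^j$ with $i,j\le1$. For $\tau\ge\tau_0$ the result is bounded by $Crr'\tau^{-3/2}e^{-\tau k^2-cr_+^2/\tau}$. After integration in $\tau$ we get the bound $Cr_-r_+^{-\alp}e^{-c'r_+|k|}$. By duality in $x_1$ and $y_1$, the contribution of $\tau\ge\tau_0$ is at most
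\[
Cr_-r_+^{-\alp}\int_\bbR\sqrt{rr'}\,|k|e^{-c'r_+|k|}\Big\Vert\frac{\hat f(\xi_1,k)}{1+r'|\xi_1|}\Big\Vert_{L^2_{\xi_1}}\Big\Vert\frac{\hat g(\xi_1,k)}{1+r|\xi_1|}\Big\Vert_{L^2_{\xi_1}}\ud k .
\]
The first bound follows from $r|k|e^{-c'r_+|k|}(1+r|\xi_1|)^{-2}\lesssim q_r(\xi_1,k)$ and the same inequality for $r'$. The second follows from $\sqrt{rr'}|k|e^{-c'r_+|k|}\lesssim(r_-/r_+)^{1/2}$.
\end{proof}

\section{Local well-posedness}\label{sec:lwp}

We prove Theorem \ref{thm:lwp} by means of the equations
\begin{equation}\label{eq:reg}
D_t\tht=0,\qquad D_t=\rd_t+V\cdot Z,\qquad V=V[\tht]=V[\phi]+(0,U_\Theta),
\end{equation}
which reduce to \eqref{eq:SQG} for $\eps=0$. We call $\tht=\Theta+\phi$ an \emph{$M$-solution} on $[0,T]$, where $T\le1$, if it solves \eqref{eq:reg} for some $\eps\in[0,1]$, is supported in $\{x_1\le M\}$, satisfies $\nrm{\tht(t)}_{Y_4}\le M$, and satisfies \eqref{eq:H} with constant $M$ at $t=0$. Implicit constants may depend on $M$, but not on $\eps$.

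\medskip
\noindent\textbf{1. A priori estimates.} For an $M$-solution, \eqref{eq:UTheta} and \eqref{eq:V1} give
\begin{equation}\label{eq:Vbd}
|V_1|+|ZV|+|Z^2V|\lesssim1 .
\end{equation}
Moreover, $Z^2V$ is continuous in $x$, by the bound on $\nrm{Z^3V[\phi]}_*$. Hence $D_t$ has a flow $\Phi_{t,s}$ on the open half-plane, with bounded first and second derivatives in the variables $(\log x_1,x_2)$. Along a trajectory, $\tht$ is constant and $x_1$ changes by a factor $e^{O(|t-s|)}$. Differentiating \eqref{eq:reg}, we also find
\begin{equation}\label{eq:pointwise}
|D_t(x_1^{-\gmm}Z^I\tht)|\lesssim1,\qquad1\le|I|\le2 .
\end{equation}

We first show that \eqref{eq:H} persists. Put $\Gamma_\kappa=x_1^\kappa+|\tht|x_1^\bt$.

\begin{lemma}\label{lem:H}
Let $\tht$ be an $M$-solution and $\kappa=\max\{\alp,\bt\}$. Then, for all $t\in[0,T]$ and $x_1\le M$,
\begin{gather}
|Z_1\tht|+|Z_1^2\tht|\lesssim\Gamma_\kappa,\label{eq:Hk}\\
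|\tht(y)-\tht(x)|\lesssim|x_2-y_2|+m_+^\kappa+|\tht(x)|m_+^\bt,\qquad m_+=\max\{x_1,y_1\},\label{eq:osc}\\
|Z_1V_2-C_\alp\tht x_1^{1-\alp}|+|Z_1^2V_2-(1-\alp)C_\alp\tht x_1^{1-\alp}|\lesssim x_1^{1-\alp-\bt/2}\,\Gamma_\kappa .\label{eq:shearbd}
\end{gather}
\end{lemma}

\begin{proof}
The bound \eqref{eq:Hk} holds with $\kappa=0$. Suppose that it holds with some $\kappa\in[0,1]$. We prove \eqref{eq:osc} and \eqref{eq:shearbd} with this $\kappa$, and then \eqref{eq:Hk} with $\kappa'=\min\{\kappa+\bt/2,\max\{\alp,\bt\}\}$. Finitely many repetitions give the lemma.

For $\kappa=0$, \eqref{eq:osc} is trivial. For $\kappa>0$ it follows from $|\rd_2\tht|\lesssim1$ and Gr\"onwall's inequality on the normal line through $x$, because $y_1^{\kappa-1}$ and $y_1^{\bt-1}$ are integrable on $(0,M)$.

Fix $x$, let $r=x_1$, and put $F(y)=\tht((0,x_2)+ry)-\tht(x)$. By \eqref{eq:osc}, $|F(y)|\lesssim\Gamma_\kappa(x)(1+|y|)$. Each $y_2$-derivative of $F$ carries a factor $r\lesssim\Gamma_\kappa(x)$, so \eqref{eq:Hk} gives $\nrm{F}_{C^2(Q)}\lesssim\Gamma_\kappa(x)$. Also,
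\[
\nrm{F}_{C^{5/2}(Q)}\lesssim\nrm{F}_{H^4(Q)}\lesssim r^{-1}\lesssim r^{-2}\Gamma_\kappa(x).
\]
Interpolation yields $\nrm{F}_{C^{2+\bt/8}(Q)}\lesssim r^{-\bt/2}\Gamma_\kappa(x)$. Lemma \ref{lem:key} with $k=2$ now gives \eqref{eq:shearbd}.

Finally, we have
\begin{align*}
D_tZ_1\tht&=-Z_1V_1\,Z_1\tht-Z_1V_2\,Z_2\tht,\\
D_tZ_1^2\tht&=-2Z_1V_1\,Z_1^2\tht-Z_1^2V_1\,Z_1\tht-2Z_1V_2\,Z_1Z_2\tht-Z_1^2V_2\,Z_2\tht .
\end{align*}
By \eqref{eq:shearbd} and \eqref{eq:exp}, the terms containing $V_2$ are bounded by $Cx_1^{1-\alp+\gmm}(|\tht|+x_1^{-\bt/2}\Gamma_\kappa)\lesssim\Gamma_{\kappa'}$. Along a trajectory, $\Gamma_{\kappa'}$ stays comparable to its initial value. Gr\"onwall's inequality and \eqref{eq:H} at $t=0$ give \eqref{eq:Hk} with $\kappa'$.
\end{proof}

The main point of the paper is that the linearized equation loses no derivatives.

\begin{proposition}\label{prop:lin}
For every $M$ there is $T_*(M)>0$ with the following property. Let $\tht$ be an $M$-solution on $[0,T]$, and let $[t_0,t_1]\subset[0,T]$ have length at most $T_*$. Let $w$ be supported in $\{x_1\le M\}$ and solve
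\[
D_tw+V[w]\cdot Z\tht=F .
\]
Assume that $\nrm{w(t)}_0$ is bounded and, if $\eps=0$, that $\nrm{\rd_2w(t)}_0$ is bounded. Then
\[
\sup_{[t_0,t_1]}\nrm{w}_0\le4\nrm{w(t_0)}_0+4\int_{t_0}^{t_1}\nrm{F}_0\ud t .
\]
\end{proposition}

We prove this in Section \ref{sec:lin}. Let now $\eps>0$, and let $\tht\in L^\infty_tY_N$ be an $M$-solution. For $|I|\le N$, the function $w=Z^I\phi$ satisfies $D_tw+V[w]\cdot Z\tht=F_I$. Here $F_0=V[\phi]\cdot Z\phi$, and for $I\neq0$ the function $F_I$ is a combination of the terms
\begin{gather*}
(Z^IV[\phi]-V[Z^I\phi])\cdot Z\tht,\qquad V_1Z^IZ_1\Theta,\qquad Z^JU_\Theta\,\rd_2Z^{I-J}\phi\quad(|J|\ge1),\\
Z^JV[\phi]\cdot ZZ^{I-J}\tht\quad(1\le|J|<|I|).
\end{gather*}
By \eqref{eq:UTheta}, \eqref{eq:prod} and \eqref{eq:V1}, all the contributions of $\Theta$ are $O(\nrm{\phi}_N)$ in the norm $\nrm{\cdot}_0$. The rest of the first term is $O(\nrm{\phi}_2\nrm{\phi}_N)$. The rest of the last term is $O(\nrm{\phi}_3\nrm{\phi}_N)$ if $|J|=1$, and $O(\nrm{\phi}_{|J|+1}\nrm{\phi}_{|I|-|J|+2})$ if $|J|\ge2$. In the latter case both indices are at most $N$, and their sum is at most $N+3<2N$. Therefore
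\begin{equation}\label{eq:FI}
\nrm{F_I}_0\le C_N(1+\nrm{\phi}_{N-1})\nrm{\phi}_N ,
\end{equation}
where $C_N$ depends on $N$, $M$ and the last sum in \eqref{eq:Y}.

Take $\tht_0$ as in Theorem \ref{thm:lwp} and $M=4A+2$. Proposition \ref{prop:lin}, \eqref{eq:FI} with $N=4$, and \eqref{eq:pointwise} show that $\nrm{\tht(t)}_{Y_4}\le4A+Ct$ for $t\le T_*$. The support lies in $\{x_1\le Ae^{Ct}\}$. Thus there is $T=T(\alp,\bt,A)$ such that, for $t\le T$ and as long as $\tht$ is an $M$-solution,
\begin{equation}\label{eq:boot}
\nrm{\tht(t)}_{Y_4}\le M-1,\qquad\operatorname{supp}\tht(t)\subset\{x_1\le M-1\}.
\end{equation}
By \eqref{eq:FI}, Gr\"onwall's inequality and induction on $N$, the norm $\nrm{\phi}_N$ is bounded on the same interval, uniformly in $\eps$.

\medskip
\noindent\textbf{2. Uniqueness.} Let $\tht$ be an $M$-solution with $\eps=0$, and let $\tht'$ be as in the theorem. We enlarge $M$ so that $\tht'$ is supported in $\{x_1\le M\}$. The difference $w=\tht'-\tht$ satisfies
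\[
D_tw+V[w]\cdot Z\tht=-V[w]\cdot Zw .
\]
By \eqref{eq:quad}, the right side is $O(\nrm{w}_0)$. Proposition \ref{prop:lin} and Gr\"onwall's inequality, used on consecutive intervals of length $T_*$, give \eqref{eq:stab}.

\medskip
\noindent\textbf{3. Existence.} Fix $\eps>0$. By \eqref{eq:prod} and \eqref{eq:V2},
\begin{equation}\label{eq:epsbd}
\nrm{V[f]\cdot Z\tht}_0\le C_{\eps,R}\nrm{\tht}_{Y_4}\nrm{f}_0
\end{equation}
for $f$ and $\tht$ supported in $\{x_1\le R\}$. So \eqref{eq:reg} loses no derivatives and can be solved by the usual iteration. Put $\tht^{(0)}=\tht_0$, and let $\tht^{(n+1)}=\Theta+\phi^{(n+1)}$ be the transport of $\tht_0$ by $V[\tht^{(n)}]\cdot Z$. In the energy estimate for $Z^I\phi^{(n+1)}$, the term $V[Z^I\phi^{(n)}]\cdot Z\tht^{(n+1)}$ is controlled by \eqref{eq:epsbd}. The other terms are bounded as in \eqref{eq:FI}, and the supremum norms as in \eqref{eq:pointwise}.

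Suppose that the datum satisfies \eqref{eq:boot}. Then, on an interval whose length depends only on $\eps$ and $M$, all iterates have $Y_4$ norm at most $M$ and are supported in $\{x_1\le M\}$. They are bounded in $Y_N$ on that interval, because \eqref{eq:FI} is linear in the highest norm. By \eqref{eq:epsbd} they form a Cauchy sequence for $\sup_t\nrm{\cdot}_0$, and the limit solves \eqref{eq:reg}. The a priori estimates restore \eqref{eq:boot} at the end of each such interval. Repeating the construction, we obtain an $M$-solution $\tht^\eps$ on $[0,T]$, bounded in $Y_N$ uniformly in $\eps$.

The functions $\tht^\eps$ are bounded in $C^2_{\rm loc}(\bbR^2_+)$, and $\rd_t\tht^\eps$ is locally bounded. Along a subsequence $\eps\to0$, both $\tht^\eps\to\tht$ and $Z\tht^\eps\to Z\tht$ locally uniformly. By \eqref{eq:G} and dominated convergence, the locally bounded velocities converge in distributions to the velocity of $\tht$. Hence $\tht\in L^\infty_tY_N$ is an $M$-solution with $\eps=0$, and Lemma \ref{lem:H} gives \eqref{eq:H}. Finally, $\rd_t\tht$ is bounded, since $x_1^\gmm U_\Theta$ is bounded on the support by \eqref{eq:UTheta}. This proves Theorem \ref{thm:lwp}.\qed

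\section{Proof of ill-posedness}\label{sec:ill}

\begin{proof}[Proof of Theorem \ref{thm:infl}]
At tangential frequency $k\neq0$, the operator $G$ has the kernel $G^k(x_1,y_1)=g_k(x_1-y_1)-g_k(x_1+y_1)$, where
\[
g_k(z)=c\int_0^\infty\tau^{-(1+\alp)/2}e^{-\tau k^2-z^2/4\tau}\ud\tau=|k|^{\alp-1}g_1(kz)>0 .
\]
The function $g_1$ decays exponentially and has at most a logarithmic singularity at $0$. The linearization of \eqref{eq:SQG} at a profile $\Theta$ is $\rd_tw=L_kw$, where
\[
L_k=-ik(U_\Theta+\Theta'G^k)\qquad\text{on }\mathcal H=L^2((0,\infty),x_1^{-\sigma}\mathrm dx_1).
\]

\noindent\underline{Step 1: An unstable profile.} The function $g_k-g_0$ is continuous at $0$. Its value there is $c'|k|^{\alp-1}-g_0(0)$, with $c',g_0(0)>0$, if $\alp<1$. If $\alp=1$, then $g_k(z)=2K_0(|kz|)$ and $g_0(z)=-2\log|z|$, so the value is $c'-2\log|k|$. In both cases we can fix $k>0$ for which it is zero.

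Let $\rho\in C^\infty_c((-1,1))$ be nonnegative with integral one, and let $\rho_\delta=\delta^{-1}\rho(\cdot/\delta)$. For large $a$ and small $\delta$, let $\Theta\ge0$ be the compactly supported profile with $\Theta'=\rho_\delta(\cdot-a)-\rho_\delta(\cdot-a-1)$. We look for an eigenfunction $\Theta'v$ of $U_\Theta+\Theta'G^k$. Put $v_1(z)=v(a+\delta z)$ and $v_2(z)=v(a+1+\delta z)$. By \eqref{eq:shear} and $g_0(1)=0$, the map $v\mapsto U_\Theta v+G^k(\Theta'v)$ acts on $(v_1,v_2)\in L^2(\rho\ud z)^2$ as
\[
\begin{pmatrix}\mathcal N&-g_k(1)\Pi\\ g_k(1)\Pi&-\mathcal N\end{pmatrix}+o(1),\qquad\mathcal Nf(z)=\int g_0(\delta(z-z'))\big(f(z')-f(z)\big)\rho(z')\ud z'.
\]
Here $\Pi$ is the orthogonal projection onto the constants, and the error tends to zero in operator norm as $\delta\to0$ and $a\to\infty$. The operator $\mathcal N$ is self-adjoint and annihilates constants. The displayed matrix is therefore normal, and its spectrum is real except for the simple eigenvalues $\pm ig_k(1)$. By normality, a nonreal eigenvalue survives every perturbation of norm less than $g_k(1)/2$. We fix $a$ and $\delta$ accordingly.

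Since $\Theta'G^k$ is compact on $\mathcal H$, this eigenvalue of $U_\Theta+\Theta'G^k$ is isolated. It persists for the profile
\[
\Theta_*=\Theta+\delta'x_1^p(1+x_1^2)^{-p},
\]
where $p\ge N+4$ is an odd integer and $\delta'>0$ is small. The odd extension of $\Theta_*$ is smooth, $U_{\Theta_*}$ and its derivatives are bounded, and
\begin{equation}\label{eq:profile}
|Z_1^j\Theta_*|\lesssim_j\Theta_*\sim\min\{x_1,x_1^{-1}\}^p .
\end{equation}
From now on $L_k$ refers to $\Theta_*$. Nonreal eigenvalues of the real operator $U_{\Theta_*}+\Theta_*'G^k$ come in conjugate pairs, so some $L_k$ has an eigenvalue with positive real part.

\medskip
\noindent\underline{Step 2: The fastest mode.} The operator $k\Theta_*'G^k$ is Hilbert--Schmidt on $\mathcal H$ and depends smoothly on $k\neq0$. It tends to zero as $k\to0$. This follows from \eqref{eq:Gint}, from $\sigma<1+2\alp$, and from the bound $G^k\lesssim x_1y_1^{-\alp}e^{-c|k|y_1}$ for $y_1\ge2x_1$, which is obtained as in Lemma \ref{lem:block}. Thus $L_k$ is norm continuous on $\bbR$, with $L_0=0$.

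Let $b=x_1^{-\sigma}\Theta_*'$. After conjugation to the unweighted space, the kernel of $L_k+L_k^*$ has modulus
\[
|k|(x_1y_1)^{\sigma/2}|b(x_1)-b(y_1)|\,G^k\lesssim|k||z|(1+|z|)g_k(z),\qquad z=x_1-y_1 .
\]
Hence $\nrm{L_k+L_k^*}\lesssim|k|^{\alp-2}$ for $|k|\ge1$. The spectral bound of $L_k$ is upper semicontinuous in $k$ and even. It therefore attains a maximum $\lambda>0$, at some $k_0>0$. For every $\eta>0$,
\begin{equation}\label{eq:semigroup}
\sup_k\nrm{e^{\tau L_k}}\le C_\eta e^{(\lambda+\eta)\tau},\qquad\tau\ge0 .
\end{equation}
For large $|k|$ this is an energy estimate. For the other $k$ it follows by compactness, since the inequality $\nrm{e^{\tau L_k}}<e^{(\lambda+\eta)\tau}$ holds for some $\tau$ and then persists for nearby $k$.

As $L_{k_0}$ is a compact perturbation of a skew-adjoint operator, it has an eigenvalue $\mu$ with $\operatorname{Re}\mu=\lambda$. The odd extension of the eigenfunction $w$ belongs to $L^2(\bbR)$ and satisfies
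\[
w=-ik_0(\mu+ik_0U_{\Theta_*})^{-1}\,\bar\Theta_*'\,(g_{k_0}*w).
\]
Convolution with $g_{k_0}$ gains at least one derivative in $L^2$. So $w$ is smooth, and all its derivatives are $O((1+|x_1|)^{-p})$.

\medskip
\noindent\underline{Step 3: Norm inflation.} Fix $\kappa\in(\bt,\alp)$ and, for small $r$, put $T_r=r^{\alp-\kappa}$. Let $\mathcal L$ be the linearized operator at the profile $r^\kappa\Theta_*(x_1/r)$. By scaling, \eqref{eq:semigroup} and Plancherel's theorem, $\nrm{e^{t\mathcal L}f}_0\le C_\eta e^{(\lambda+\eta)t/T_r}\nrm{f}_0$. Take a real Schwartz function $\zeta\neq0$ with $\operatorname{supp}\hat\zeta\subset[-1,1]$, and set
\[
\phi^a(t,x)=r^{N+2}\zeta(x_2)\operatorname{Re}\big(e^{\mu t/T_r+ik_0x_2/r}w(x_1/r)\big).
\]
Then $\nrm{\phi^a(t)}_0=\iota e^{\lambda t/T_r}$, where $\iota\gtrsim r^{N+3}$. Since $L_k$ is Lipschitz near $k_0$, we have $\nrm{(\rd_t-\mathcal L)\phi^a}_0\lesssim rT_r^{-1}\nrm{\phi^a}_0\le\nrm{\phi^a}_0$.

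Let $\omega(x_1)$ be a smooth cutoff, equal to $1$ on $[0,1]$ and supported in $[0,2]$. Our datum is
\[
\tht_0=\Theta^r+\omega\phi^a(0),\qquad\Theta^r=r^\kappa\omega(x_1)\Theta_*(x_1/r).
\]
For $|I|\le N$ we have $|Z^I(\omega\phi^a(0))|\lesssim rx_1(1+|x_2|)^{-1}$. By \eqref{eq:profile}, $|Z_1^j\Theta^r|\lesssim\min\{r^{\kappa-\bt}x_1^\bt,\ |\Theta^r|+x_1\}$. Hence these data have the stated properties as $r\to0$.

Fix $n$ and let $t_r=(N+4)\lambda^{-1}T_r\log(1/r)$. Suppose that a solution $\Theta^r+\phi$ satisfies $\nrm{\phi}_3\le n$ on $[0,t_r]$. By \eqref{eq:V1}, it is transported by a flow, and $|V_1|\lesssim n$ as long as the support lies in $\{x_1\le3\}$. For small $r$ the support therefore stays in that strip. By \eqref{eq:quad}, the nonlinear term is $O_n(\nrm{\phi}_0)$. Removing $\omega$ from the profile changes the linear terms by $O(r^p\nrm{\phi}_1)$. So $e=\phi-\phi^a$ satisfies
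\[
\nrm{e(0)}_0\lesssim r^p,\qquad\nrm{(\rd_t-\mathcal L)e}_0\le C_n\big(\nrm{e}_0+\nrm{\phi^a}_0+r^p\big).
\]
Duhamel's formula and Gr\"onwall's inequality give $\nrm{e(t)}_0\le C_{n,\eta}(t\iota+r^p)e^{(\lambda+\eta)t/T_r}$. Consequently,
\[
\frac{\nrm{e(t_r)}_0}{\nrm{\phi^a(t_r)}_0}\le C_{n,\eta}(t_r+r)\,r^{-(N+4)\eta/\lambda}.
\]
This tends to zero with $r$ if $(N+4)\eta<\lambda(\alp-\kappa)$. But $\nrm{\phi^a(t_r)}_0\gtrsim r^{-1}$, which contradicts $\nrm{\phi}_3\le n$. It remains to choose $r=r_n\to0$ fast enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The assumptions imply $s>\frac12$. Let $h(t,x_2)$ be the trace of $\tht$, and let $h_r$ be its mollification in $x_2$ at a small scale $r$. Then $|h-h_r|\lesssim r^s$ and $|\rd_2h_r|\lesssim r^{s-1}$. Put $L=\log(1/r)$, and let $x_1\in[r,2r]$.

Splitting the Biot--Savart integral at $|x-y|=r/2$ gives $|u_2|\lesssim L$. In the integral for $u_1$ we may replace $\tht(y)$ by $\tht(y)-\tht(y_1,x_2)$. By \eqref{eq:G},
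\[
|u_1|\lesssim r\int_{\bbR^2}\frac{\min\{|z|^s,1\}}{|z|^{1+\alp}(|z|+r)}\ud z\lesssim rL(1+r^{s-\alp}).
\]
Lemma \ref{lem:key} with $k=0$ and $f_0=h(t,x_2)$ gives
\[
u_2=c_r(t,x_2)-2r^{1-\alp}h\,g_0(x_1/r)+O(r^{1-\alp+\bt}).
\]

Choose $\eta\in C_c^\infty((1,2))$ with $\int\eta=0$ and $-2\int\eta g_0=1$. We test the equation with $\Psi=r^{-1}\eta(x_1/r)\zeta(t,x_2)$, where $\zeta\in C_c^\infty((0,T)\times\bbR)$. Since $\int\eta=0$ and $\nabla\cdot u=0$,
\[
\iint\Psi u_2\,\rd_2h_r\ud x\ud t=\iint(\tht-h_r)(\rd_t\Psi+u\cdot\nabla\Psi)\ud x\ud t=O\big(r^\bt L(1+r^{s-\alp})\big).
\]
The left side equals $r^{1-\alp}\iint\zeta h\,\rd_2h_r\ud x_2\ud t+O(r^{\bt+s-\alp})$. Also, $h\rd_2h_r=\frac12\rd_2(h_r^2)+O(r^{2s-1})$. Dividing by $r^{1-\alp}$, we obtain
\[
\Big|\iint h_r^2\,\rd_2\zeta\ud x_2\ud t\Big|\lesssim L(r^{\alp+\bt-1}+r^{s+\bt-1})+r^{2s-1}\longrightarrow0 .
\]
Thus $h(t,\cdot)^2$, and hence the continuous function $h(t,\cdot)$, is constant for almost every $t$. Weak continuity and the H\"older bound imply that $\tht(t)\to\tht(0)$ locally uniformly in $\overline{\bbR^2_+}$ as $t\to0$. So $h(0,\cdot)$ is constant.
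\end{proof}

\section{Proof of Proposition \ref{prop:lin}}\label{sec:lin}

In this section $\nrm{\cdot}$ is the unweighted $L^2$ norm or an operator norm. The bounds \eqref{eq:Vbd} and \eqref{eq:Hk}--\eqref{eq:shearbd} are uniform in time, so we may relabel $[t_0,t_1]$ as $[0,T]$, with $T\le T_*$.

The divergence $d=V_1+Z\cdot V$ of the vector field $V\cdot Z$ satisfies $|d|+|Zd|\lesssim1$. The solution operator $S(t,s)$ of $(D_t+\frac12d)f=0$ is unitary on $L^2$. It has the form $S(t,s)f=j_{t,s}\,(f\circ\Phi_{s,t})$, with $|\log j_{t,s}|+|Z\log j_{t,s}|\lesssim1$. By \eqref{eq:V2} and $|\rd_2\tht|\lesssim x_1^\gmm$, the function $W=x_1^{-\sigma/2}w$ satisfies
\begin{equation}\label{eq:W}
(D_t+\tfrac12d)W+BW=F_1,\qquad B=x_1^{-\sigma/2}(\rd_1\tht)\,\rd_2G_\eps\,x_1^{\sigma/2},\qquad\nrm{F_1}\le\nrm{F}_0+C\nrm{W}.
\end{equation}
By \eqref{eq:prod}, \eqref{eq:V2} and the assumptions on $w$, we have $BW\in L^\infty_tL^2$. This will be used only qualitatively.

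Let $r_0>0$ be a small number, to be chosen in terms of $M$. Constants do not depend on $r_0$ unless this is indicated. If $\bt<\alp$, we call a pair $(r,\nu)$ of integer powers of $2$ a \emph{cell} if
\[
r\le r_0,\qquad r^{\alp-\bt}\le\nu\le2M .
\]
It stands for the region where $x_1\sim r$ and $|\tht|\sim\nu$. The shear rate there is $\Omega=\nu r^{-\alp}$, and $1\le\Omega\lesssim r^{-1}$. For each $r$ there are $O(L)$ cells, where $L=\log(1/r)$. If $\bt\ge\alp$, there are no cells, and only Steps 2 and 4 are needed.

\medskip
\noindent\underline{Step 1: Smoothing in one cell.}

\begin{lemma}\label{lem:smooth}
Let $r_0$ and $T_*$ be small in terms of $M$, and let $(r,\nu)$ be a cell. Suppose that the real function $a(t,x)$ is supported where $r/2\le x_1\le2r$ and $\nu/8\le|\tht|\le8\nu$, and that
\begin{equation}\label{eq:amp}
|a|+|Z_1a|+r\Omega|Z_2a|\lesssim1 .
\end{equation}
Then
\[
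\int_0^T\nrm{q_r^{1/2}\big(a(t)S(t,0)f\big)}^2\ud t\lesssim\Omega^{-1}L^3\nrm{f}^2 .
\]
\end{lemma}

\begin{proof}
On a trajectory which meets the support of $a$, we have $x_1\sim r$, $|\tht|\sim\nu$ and $\Gamma_\alp\lesssim\nu r^\bt$. If $r_0$ is small, \eqref{eq:shearbd} shows that $Z_1V_2$ has a constant sign on this trajectory, and that
\begin{equation}\label{eq:cellshear}
|Z_1V_2|\sim r\Omega,\qquad|Z_1^2V_2|\lesssim r\Omega .
\end{equation}

Fix $s$, and let $Y=Y_1Z_1+Y_2Z_2$ be the push-forward of $Z_1$ by $\Phi_{t,s}$. It satisfies
\[
D_tY_i=Y_1Z_1V_i+Y_2Z_2V_i,\qquad(Y_1,Y_2)|_{t=s}=(1,0).
\]
By \eqref{eq:Vbd}, $|Y_1-1|+|Y_2|+|ZY_1|+|ZY_2|\lesssim|t-s|$. In particular $Y_1\ge\frac12$ if $T_*$ is small. On the above trajectories, the equation for $Y_2$ and \eqref{eq:cellshear} then give $|Y_2|\sim r\Omega|t-s|$. Applying $Z_1$ to that equation yields
\[
D_tZ_1Y_2=(Z_2V_2-Z_1V_1)Z_1Y_2+(Z_1Y_1-Z_2Y_2)Z_1V_2+Y_1Z_1^2V_2+Y_2Z_1Z_2V_2 .
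\]
Hence $|Z_1Y_2|\lesssim r\Omega|t-s|$. On the support of $a(t)$ we thus have
\begin{equation}\label{eq:Ybd}
|Y_2|\sim r\Omega|t-s|,\qquad|YY_2|\lesssim|Y_2|,\qquad|Ya|+|\operatorname{div}Y|\lesssim1 .
\end{equation}

Put $K(t,s)=a(t)S(t,s)a(s)$. Since $Y(f\circ\Phi_{s,t})=(Z_1f)\circ\Phi_{s,t}$, we have $\nrm{YKf}\lesssim\nrm{f}+r\nrm{\rd_1f}$. For $t\neq s$, write $\rd_2=Y_2^{-1}(Y-Y_1Z_1)$ and integrate $Y$ by parts. By \eqref{eq:Ybd}, with $\Lambda=r^{-1}+|\nabla|$,
\begin{equation}\label{eq:decay}
|\langle K(t,s)f,\rd_2g\rangle|\lesssim\frac{\nrm{\Lambda f}\nrm{g}+\nrm{f}\nrm{\Lambda g}}{\Omega|t-s|},\qquad f,g\in H^1(\bbR^2).
\end{equation}
The bounds on the flow and $|Za|\lesssim r^{-1}$ also give the crude estimate
\begin{equation}\label{eq:crude}
\nrm{\Lambda K(t,s)f}\lesssim r^{-1}\nrm{\Lambda f}.
\end{equation}

For dyadic $\rho\in[\Omega^{-1},1]$ and dyadic $\lambda$, let $\Pi_{\rho,\lambda}$ be the Fourier projection onto the set
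\[
\{\rho\le q_r(\xi)<2\rho,\quad\lambda\le r^{-1}+|\xi|<2\lambda\}.
\]
On this set $|\xi_2|\ge\rho\lambda$. We claim that
\[
\nrm{\Pi_{\rho,\lambda}K(t,s)\Pi_{\rho,\lambda'}}\lesssim\min\Big\{1,\ \frac1{\rho\Omega|t-s|},\ \frac{\lambda'}{r\lambda},\ \frac{\lambda}{r\lambda'}\Big\}.
\]
Since $K(t,s)^*=K(s,t)$, it suffices to consider $\lambda\ge\lambda'$. Then the second bound is \eqref{eq:decay}, applied with $\rd_2^{-1}\Pi_{\rho,\lambda}g$ in place of $g$. The third follows from \eqref{eq:crude} and implies the fourth.

Now integrate in $s$ and sum over $\lambda'$. There are $O(L)$ values with $r^2\le\lambda'/\lambda\le r^{-2}$, and each contributes $O(L/(\rho\Omega))$. The others contribute $O(r)=O(\Omega^{-1})$ in total. Schur's test in $(t,\lambda)$ and the $TT^*$ argument give
\[
\sum_\lambda\int_0^T\nrm{\Pi_{\rho,\lambda}\,a(t)S(t,0)f}^2\ud t\lesssim\frac{L^2}{\rho\Omega}\nrm{f}^2 .
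\]
We multiply by $2\rho$ and sum over the $O(L)$ values of $\rho$. At the remaining frequencies $q_r\le2\Omega^{-1}$, and the desired bound is trivial.
\end{proof}

\noindent\underline{Step 2: The bounded part of $B$.} Write $B=\sum_{r,r'}B_{r,r'}$, where $B_{r,r'}=\chi_r(x_1)B\chi_{r'}(x_1)$ and $r,r'\le2M$ are dyadic. If $\bt<\alp$ and $r_+\le r_0$, put
\[
B^\sharp_{r,r'}=\sum_{r_+^{\alp-\bt}\le\nu\le2M}\chi_\nu(|\tht|)\,B_{r,r'}\,\tilde\chi_\nu(|\tht|).
\]
Otherwise put $B^\sharp_{r,r'}=0$. Let $B^\sharp=\sum B^\sharp_{r,r'}$. We claim that
\begin{equation}\label{eq:rem}
\nrm{B_{r,r'}-B^\sharp_{r,r'}}\le C_{r_0}\Big(\frac{r'}r\Big)^{\sigma/2}\Big(\frac{r_+}r\Big)^{1-\bt}\Big(\frac{r_-}{r_+}\Big)^{3/2}\le C_{r_0}\Big(\frac{r_-}{r_+}\Big)^{\bt/2}.
\end{equation}
The second inequality follows from $\sigma\le1+\bt$. By Schur's test, \eqref{eq:rem} implies $\nrm{B-B^\sharp}\le C_{r_0}$.

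The second bound of Lemma \ref{lem:block} gives \eqref{eq:rem} for any part of the coefficient $\rd_1\tht$ which is $O(r_+^{\alp-\bt}r^{\bt-1})$. By \eqref{eq:Hk}, this covers the whole coefficient if $\bt\ge\alp$ or $r_+>r_0$. Otherwise it covers the region $|\tht|\le2r_+^{\alp-\bt}$. We are left with
\[
\sum_{r_+^{\alp-\bt}\le\nu\le2M}\chi_\nu(|\tht|)\,B_{r,r'}\,\big(1-\tilde\chi_\nu(|\tht|)\big).
\]
On the support of the kernel of the $\nu$-th term, \eqref{eq:osc} gives
\[
\nu/4\le|\tht(x)-\tht(y)|\lesssim|x_2-y_2|+\nu r_0^\bt .
\]
For small $r_0$ it follows that $\nu\lesssim|x-y|$. Hence $|\rd_1\tht(x)\,\rd_{x_2}G_\eps(x,y)|\lesssim r^{\bt-1}G(x,y)$, by \eqref{eq:G} and \eqref{eq:Hk}. For each $x$, at most two values of $\nu$ occur. By \eqref{eq:Gint}, the norm of $G$ between the two strips is $O(r_-^{3/2}r_+^{1/2-\alp})$. This proves \eqref{eq:rem}.

\medskip
\noindent\underline{Step 3: Factorization of $B^\sharp$.} For each cell define
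\[
a_{r,\nu}=\chi_r(x_1)\chi_\nu(|\tht|)\Big(\frac r{x_1}\Big)^{\sigma/2}\frac{\rd_1\tht}{\nu r^{\bt-1}},\qquad a'_{r,\nu}=\chi_r(x_1)\tilde\chi_\nu(|\tht|)\Big(\frac{x_1}r\Big)^{\sigma/2}.
\]
Both satisfy \eqref{eq:amp}. Indeed, on their supports $|Z_1\tht|+|Z_1^2\tht|\lesssim\nu r^\bt$, and by \eqref{eq:Y} and \eqref{eq:exp},
\[
r\Omega\frac{|\rd_2\tht|}\nu\lesssim r^{1-\alp},\qquad r\Omega\frac{|\rd_2\rd_1\tht|}{\nu r^{\bt-1}}\lesssim r^{1-\alp+\gmm-\bt}\le1 .
\]
Enumerate all these functions as $a_n$, with parameters $r_n,\Omega_n,L_n$, and set
\[
\calA_n(t)f=r_n^{\bt/8}\Omega_n^{1/2}q_{r_n}^{1/2}(a_n(t)f),\qquad\calA=(\calA_n)_n .
\]

We have $B^\sharp_{r,r'}=\sum_\nu\nu r^{\bt-1}(r'/r)^{\sigma/2}\,a_{r,\nu}\,\rd_2G_\eps\,a'_{r',\nu}$. By the first bound of Lemma \ref{lem:block}, between the two strips $\rd_2G_\eps$ can be written as $q_r^{1/2}\mathcal C_{r,r'}q_{r'}^{1/2}$, with $\nrm{\mathcal C_{r,r'}}\lesssim r_-r_+^{-\alp}$. The geometric mean of the shear rates of the cells $(r,\nu)$ and $(r',\nu)$ is $\nu(rr')^{-\alp/2}$. When we divide by it, $\nu$ cancels:
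\[
\frac{\nu r^{\bt-1}(r'/r)^{\sigma/2}\,r_-r_+^{-\alp}}{\nu(rr')^{-\alp/2}}\le r_-^\bt\Big(\frac{r_+}{r_-}\Big)^{\gmm/2}\le r_-^{\bt/2}\le(rr')^{\bt/4}.
\]
A factor $(rr')^{\bt/8}$ is used up in the definition of $\calA$. For fixed $r,r'$ the sum is diagonal in $\nu$. Summing the other factor $(rr')^{\bt/8}$ over $r,r'\le r_0$, we obtain
\begin{equation}\label{eq:factor}
B^\sharp=\calA^*\mathcal C\calA,\qquad\nrm{\mathcal C}_{\ell^2(L^2)\to\ell^2(L^2)}\lesssim r_0^{\bt/4}.
\end{equation}
This identity holds on those $f\in L^2$ for which $\calA f\in\ell^2(L^2)$. The sum defining $\calA^*$ is locally finite in the open half-plane.

Let $\mathcal X=L^2([0,T];\ell^2(L^2))$. We claim that
\begin{gather}
\nrm{\calA(t)S(t,0)f}_{\mathcal X}\lesssim\nrm{f},\qquad\sup_t\Big\Vert\int_0^tS(t,s)\calA(s)^*\Xi(s)\ud s\Big\Vert\lesssim\nrm{\Xi}_{\mathcal X},\label{eq:hom}\\
\Big\Vert\calA(t)\int_0^tS(t,s)\calA(s)^*\Xi(s)\ud s\Big\Vert_{\mathcal X}\lesssim\nrm{\Xi}_{\mathcal X}.\label{eq:ret}
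\end{gather}
By Lemma \ref{lem:smooth}, the operator $\mathcal T_nf=\calA_n(t)S(t,0)f$ maps $L^2$ to $L^2_tL^2$ with norm $O(r_n^{\bt/8}L_n^{3/2})$. Hence $\sum_nL_n\nrm{\mathcal T_n}\lesssim1$. This gives the first bound in \eqref{eq:hom}. The second is its dual, because $S$ is unitary.

For \eqref{eq:ret} we use the Rademacher--Menshov decomposition. The $(n,n')$ entry of the operator is $\mathcal T_n\mathcal T_{n'}^*$ with its kernel restricted to $s<t$. Given $J\ge1$, this triangle is the disjoint union of a set on which $t-s\le2^{-J}$ and of the rectangles $I_-\times I_+$. Here $I$ runs over the first $J$ generations of dyadic subintervals of $[0,T]$, and $I_\mp$ are the left and right halves of $I$. The intervals of one generation are disjoint, so each generation contributes at most $\nrm{\mathcal T_n}\nrm{\mathcal T_{n'}}$. Since $\nrm{\calA_n(t)}\lesssim r_n^{-1/2}$, the entry has norm at most
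\[
J\nrm{\mathcal T_n}\nrm{\mathcal T_{n'}}+C2^{-J}(r_nr_{n'})^{-1/2}.
\]
With $2^{-J}=r_nr_{n'}$ these bounds are summable in $(n,n')$, which proves \eqref{eq:ret}.

\medskip
\noindent\underline{Step 4: Conclusion.} Since $BW\in L^1_tL^2$, Duhamel's formula for \eqref{eq:W} and \eqref{eq:hom} show that $\nrm{\calA W}_{\mathcal X}$ is finite. Put
\[
F_2=F_1-(B-B^\sharp)W,\qquad\mathcal D=\nrm{W(0)}+\int_0^T\nrm{F_2}\ud t .
\]
By \eqref{eq:factor},
\[
W(t)=S(t,0)W(0)+\int_0^tS(t,s)\big(F_2-\calA^*\mathcal C\calA W\big)(s)\ud s .
\]
Therefore \eqref{eq:hom} and \eqref{eq:ret} give
\[
\nrm{\calA W}_{\mathcal X}\le C\mathcal D+Cr_0^{\bt/4}\nrm{\calA W}_{\mathcal X},\qquad\sup_t\nrm{W}\le\mathcal D+Cr_0^{\bt/4}\nrm{\calA W}_{\mathcal X}.
\]
We fix $r_0=r_0(M)$ so small that these inequalities imply $\sup_t\nrm{W}\le2\mathcal D$. By \eqref{eq:W} and Step 2,
\[
\mathcal D\le\nrm{w(0)}_0+\int_0^T\nrm{F}_0\ud t+C_{r_0}T\sup_t\nrm{W}.
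\]
Choosing $T_*$ so that also $C_{r_0}T_*\le\frac14$ completes the proof.\qed

\end{document}
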